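\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cob}{\mathbf{Cob}^{\mathrm{mf},k}_{\theta}}
\newcommand{\hW}{\mathbf{hW}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bt}{\mathbf{t}}

\title[Doubling, Cutting and Morse Cobordism Categories]
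{Doubling, Cutting and the Cobordism Category of Morse Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta\colon B\to BO(d+1)$ be a tangential structure and let $-1\le k<d/2$.
Perlmutter considered the category of $\theta$-cobordisms that carry a Morse function with indices between $k+1$ and $d-k$. Under a finiteness condition on $B$, he identified its classifying space with the infinite loop space $\Omega^{\infty-1}\hW^k_\theta$ of a Thom spectrum of Morse jets. We give a short proof of this theorem.

The main step is that gluing on a cobordism with no handles of index below $k$ is a weak equivalence, which we prove by doubling handles. A single cutting argument then supplies both the inductive step and the base case $k=-1$. In particular the theorem of Madsen and Weiss for that case is reproved rather than assumed. We use neither Vassiliev's $h$-principle nor the homotopy colimit decompositions of Madsen and Weiss.
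\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We start with the category whose classifying space is to be computed. An integer $d\ge0$ and a map $\theta\colon B\to BO(d+1)$ are fixed throughout. A $\theta$-structure on a manifold $M$ of dimension $m\le d+1$ is a bundle map $\hat\ell\colon\epsilon^{d+1-m}\oplus TM\to\theta^*\gamma^{d+1}$. We call $M$ \emph{$k$-connected over $B$} if the underlying map $M\to B$ is $k$-connected. For $k=-1$ this is no condition.

\begin{defn}
Let $k\ge-1$. An object of the non-unital topological category $\Cob$ is a closed $d$-dimensional $\theta$-manifold $M\subset\R^\infty$ that is $k$-connected over $B$. A morphism is a collared $\theta$-cobordism $W\subset[0,t]\times\R^\infty$ on which the first coordinate is a Morse function with all indices in $[k+1,d-k]$. Morphisms compose by concatenation, and the topology is the one of \cite{GMTW,GRW10}.
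\end{defn}

Let $G$ be the space of tuples $(V,\hat\ell,l,\sigma)$, in which $V\subset\R^\infty$ is a $(d+1)$-plane with $\theta$-structure $\hat\ell$, $l$ is a linear form on $V$, and $\sigma$ is a symmetric bilinear form on $V$ that is non-degenerate if $l=0$. Let $G^k\subset G$ be the open subset where $l\ne0$ or $\operatorname{index}(\sigma)\in[k+1,d-k]$. Write $U$ for the tautological bundle and $\hW^k_\theta$ for the Thom spectrum of $-U$ over $G^k$. The case without constraints goes back to \cite{MW}.

\begin{thmA}[Madsen--Weiss]
There is a weak homotopy equivalence $B\mathbf{Cob}^{\mathrm{mf},-1}_\theta\simeq\Omega^{\infty-1}\hW^{-1}_\theta$.
\end{thmA}

The main theorem of \cite{P} extends this to the whole range below the middle dimension.

\begin{thmB}[Perlmutter]
Let $-1\le k<d/2$, and assume that $B$ satisfies Wall's condition $F(k)$. Then there is a weak homotopy equivalence $B\Cob\simeq\Omega^{\infty-1}\hW^k_\theta$.
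\end{thmB}

Condition $F(k)$ holds if $B$ has the weak homotopy type of a CW complex with finite $k$-skeleton, and only then. It implies $F(k-1)$. We use it only through the following consequence \cite[\S1]{Wall}: a $(k-1)$-connected map from a finite complex to $B$ can be made $k$-connected by attaching finitely many $k$-cells.

\begin{remark}
The only earlier proof of Theorem B that we know is the one in \cite{P}. It starts from Theorem A, and so depends on Vassiliev's $h$-principle. It then passes through the homotopy colimit decomposition of \cite[\S5]{MW}, a category of multiple surgeries, and a stability theorem whose treatment occupies \cite[\S\S6--10]{P}. We prove Theorems A and B together and use none of these results. Apart from general facts about sheaves and elementary differential topology, our one input is the theorem of \cite{GMTW} on families of manifolds \emph{without} Morse functions, in fibre dimensions $0$ and $d$. We do not discuss the case $k=d/2$, for which \cite{P} has a separate homological statement.
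\end{remark}

\subsection{Outline of the proof of Theorem B}
We model $B\Cob$ by a sheaf $\D^k$ of \emph{germs} of Morse families along their zero level. There is a version $\D^k_P$ in which the level has boundary $P$. The proof has three steps.

\emph{Stability.} Gluing on a $d$-dimensional cobordism $A\colon P\rightsquigarrow Q$ with handles of index at least $k$ is an equivalence $\D^k_P\to\D^k_Q$. If $A$ has a single handle, of index $i$, then $A\times I$ leads from a cylinder to the double of $A$ through one critical point of index $i$. For $k<i<d-k$ this inverts $A$ at once. One resolution by cocores handles the remaining indices.

\emph{Localization.} Cutting a family along the boundary of a small neighbourhood of a closed set leaves a family with boundary. By stability, the space of such complements does not depend on the neighbourhood. So passing to the germ along the closed set gives a homotopy fibre sequence with fibre $\D^k$. We apply this to the critical points of index $k$ and $d-k+1$, which gives the inductive step, and to a free end of the manifold, which gives Theorem A.

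\emph{Surgery.} To raise the connectivity of the zero level we move critical points of index $k$ through it.

Each step involves choices. Because we work with germs, it is enough to see that they form a contractible complex near one parameter value at a time.

\subsection{Earlier work}
The induction on $k$, its localization sequence and the intermediate sheaf $\D^{k-1,c}$ are taken from \cite{P}, which in turn follows \cite{MW}. The resolution by cocores comes from \cite[\S4]{GRW17} and \cite[\S9]{P}, and its combination with handle cancellation from \cite[\S10]{P}. The argument of \cite[\S7]{P} for the summand $S^k\times S^{d-k}$ is a special case of our doubling lemma. Doubles of cobordisms are used in a similar spirit for metrics of positive scalar curvature in \cite{ERWpsc}.

Deducing an $h$-principle from cutting and the invertibility of gluing maps is a known method; see \cite{Ayala,Dotto,Kupers}, and \cite{Sadykov} for related work on fold maps. The surgery step is a form of \cite[\S6]{MW}, with simultaneous surgeries governed by simplicial coordinates as in \cite[\S3]{GRW14}. Lemma \ref{lem:flag} is a variant of the flag complex criterion of \cite[\S6]{GRW14}. Our contribution is to apply doubling to arbitrary handles and cutting to germs, which removes the decomposition and the need to assume the base case.

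\subsection{Organization}
Section \ref{sec:sheaves} sets up the sheaves, states the three steps, and derives Theorem B from them. Surgery is carried out in Section \ref{sec:surgery}. Section \ref{sec:cut} deduces localization from stability, and Section \ref{sec:stab} proves stability.

\section{Sheaves of Morse Functions and the Pontryagin-Thom Construction}\label{sec:sheaves}

\subsection{Sheaves}
A \emph{sheaf} will be a sheaf of groupoids on the category of smooth manifolds. Its realization $|\F|$ is that of the simplicial space $[q]\mapsto B\F(\Delta^q_e)$, where $\Delta^q_e=\{w\in\R^{q+1}\mid\sum w_i=1\}$. A map of sheaves is an \emph{equivalence} if its realization is a weak equivalence. Realization preserves finite products, so a map $\F\times\R\to\G$ gives a homotopy. For a semi-simplicial sheaf $\F_\bullet$ we write $\|\F_\bullet\|$ for the realization of $[p]\mapsto|\F_p|$. We need four general facts.

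\begin{enumerate}\itemsep.15cm
\item[(S1)] Let $u\colon\F\to\G$ be a map. Suppose that whenever $\eta\in\G(X)$ is lifted to $\F$ near a closed set $Z\subset X$, some lift of $\eta$ over $X$ agrees with the given one near $Z$. Then $u$ is an equivalence \cite[\S2.2]{GMTW}.
\item[(S2)] Suppose that concordances lift along $u$ with any prescribed initial value. Then $|u^{-1}(\eta)|$ is the homotopy fibre of $|u|$ over $\eta\in\G(\mathrm{pt})$ \cite[Appendix A]{MW}.
\item[(S3)] Let $\F_\bullet\to\F$ be an augmented semi-simplicial sheaf. For a germ $\xi$ of $\F$ at a point $x\in\R^n$, the germs of lifts of $\xi$ to $\F_\bullet$ form a semi-simplicial groupoid. If its realization is contractible for every $\xi$, then $\|\F_\bullet\|\to|\F|$ is a weak equivalence.
\item[(S4)] Let $Y_\bullet\to Y'_\bullet$ be a map of semi-simplicial spaces in which every face map induces weak equivalences of homotopy fibres. Then the homotopy fibres of $Y_0\to Y'_0$ map by weak equivalences to those of $\|Y_\bullet\|\to\|Y'_\bullet\|$ \cite[Theorem 2.12]{ERW}.
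\end{enumerate}

Facts (S1) and (S2) are proved for sheaves of sets. Our sheaves consist of manifolds over $X$ and become set-valued when these are embedded in $X\times\R^\infty$. By Whitney's theorem this affects neither the realizations nor the hypotheses. Fact (S3) expresses that realization inverts stalkwise equivalences of simplicial presheaves. Indeed, realization is homotopy left adjoint to $Y\mapsto\operatorname{Map}(-,Y)$ \cite[\S1]{BBP}. These presheaves satisfy descent for hypercovers \cite{DI}, and are therefore local for stalkwise equivalences \cite{DHI}.

We shall twice check the hypothesis of (S3) by taking parallel copies.

\begin{lemma}\label{lem:flag}
Let $V$ be a non-empty set with a symmetric, irreflexive relation called disjointness, and let $V_\bullet$ be the semi-simplicial set of tuples of pairwise disjoint elements. Suppose that for every list $v_1,\dots,v_m$ in $V$ there are pairwise disjoint $v_1',\dots,v_m'$ such that $v_a'$ is disjoint from $v_b$ whenever $v_a$ is equal to or disjoint from $v_b$. Then $\|V_\bullet\|$ is contractible.
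\end{lemma}

\begin{proof}
Take a finite subcomplex, list its vertices $v_1,\dots,v_m$, and apply the hypothesis with an extra entry $v_{m+1}=v_1$. The simplices $(v_{a_0},\dots,v_{a_q},v'_{a_q},\dots,v'_{a_p})$ triangulate a homotopy from the inclusion to the map $v_a\mapsto v'_a$. This map extends over the cone, with apex $v'_{m+1}$.
\end{proof}

\subsection{Families of Morse functions}
From now on $-1\le k<d/2$.

\begin{defn}
A \emph{family} over $X$ is a submersion $\pi\colon E\to X$ with $(d+1)$-dimensional fibres, together with a fibrewise $\theta$-structure $\hat\ell$ and a fibrewise Morse function $f\colon E\to\R$. Critical points are always meant fibrewise. A subscript $x$ denotes the fibre over $x\in X$.

Let $P$ be a closed $(d-1)$-dimensional $\theta$-manifold. A family \emph{has boundary $P$} if a neighbourhood of $\partial E$ is identified with a neighbourhood of $X\times0\times0\times P$ in $X\times\R\times(-\infty,0]\times P$, in such a way that $f$ is the coordinate in $\R$ and $\hat\ell$ is induced from $P$.
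\end{defn}

\begin{defn}
Consider germs along $M=f^{-1}(0)$ of families with boundary $P$ for which $M\to X$ is proper. Let $M_x^\circ$, the \emph{regular part}, be the complement of the critical points in $M_x$. We define two sheaves of such germs.
\begin{enumerate}
\item[(i)] In $\D^k_P$ the critical points on $M$ have index in $[k+1,d-k]$, and every $M_x^\circ$ is $k$-connected over $B$.
\item[(ii)] In $\D^{k-1,c}_P$, for $k\ge0$, they have index in $[k,d-k+1]$, and every $M^\circ_x$ is $k$-connected over $B$.
\end{enumerate}
Thus $\D^k_P\subset\D^{k-1,c}_P\subset\D^{k-1}_P$. We omit $P$ when it is empty.
\end{defn}

Connectivity will be tracked with the following elementary fact.
\begin{equation}\label{eq:cells}
\parbox{.85\textwidth}{Let $Y'\to B$ be a map, where $Y'$ is obtained from $Y$ by attaching cells of dimension at least $k$. If $Y\to B$ is $k$-connected, then so is $Y'\to B$. The converse holds if the cells have dimension greater than $k$.}
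\end{equation}

\begin{Construction}[Morse pieces]\label{con:morse}
Let $z\in M_x$ be a critical point of index $i$. The fibrewise Morse lemma gives fibre coordinates $v=(v_-,v_+)\in\R^i\times\R^{d+1-i}$ near $z$ in which
\[
f=t(y)-|v_-|^2+|v_+|^2,\qquad y\in X,\quad t(x)=0.
\]
For small $\varepsilon$, and over a small neighbourhood of $x$, we call $C=\{f=0,\ |v|\le\varepsilon\}$ a \emph{Morse piece}. Its boundary is a bundle with fibre $S^{i-1}\times S^{d-i}$. If $t(y)=0$, then $C_y$ is the cone on its boundary. Otherwise $C_y$ is
\begin{equation}\label{eq:fill}
S^{i-1}\times D^{d+1-i}\qquad\text{or}\qquad D^i\times S^{d-i},
\end{equation}
and is built on its boundary from handles of index at least $\min(i,d+1-i)$.

For any other Morse chart $v'$, the function $|v'|^2$ increases along the rays of the cone $C_x$ near $z$. So the complement in $C_x$ of any sufficiently small Morse piece at $z$ is a cylinder.
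\end{Construction}

\begin{lemma}\label{lem:open}
In a family with indices in $[k,d-k+1]$ and $M\to X$ proper, the set of $x$ for which $M^\circ_x$ is $k$-connected over $B$ is open. If the indices lie in $[k+1,d-k]$, it is also closed.
\end{lemma}

\begin{proof}
Remove a Morse piece around each critical point of $M_x$. By Ehresmann's theorem the rest of $M$ is a fibre bundle near $x$. Hence, up to homotopy, each nearby $M_y^\circ$ is obtained from $M_x^\circ$ by gluing in some of the manifolds \eqref{eq:fill}. Now apply \eqref{eq:cells}.
\end{proof}

\begin{proposition}\label{prop:cat}
There is a weak homotopy equivalence $B\Cob\simeq|\D^k|$.
\end{proposition}

\begin{proof}
Call a family \emph{long} if $(\pi,f)\colon E\to X\times\R$ is proper, all indices lie in $[k+1,d-k]$, and all regular levels are $k$-connected over $B$. By Lemma \ref{lem:open}, the germ of a long family lies in $\D^k$. We check (S1) for this map.

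Let $\xi\in\D^k(X)$ have a long extension over a neighbourhood $O$ of $Z$. Since $M\to X$ is proper, after shrinking $O$ we can represent $\xi$ by a family that equals this extension over $O$ and is proper over an open set $O'\supset(X\times0)\cup(O\times\R)$. By Lemma \ref{lem:open} we may assume that the index and connectivity conditions hold over $O'$. Choose an embedding $X\times\R\to O'$ over $X$ that is the identity near $X\times0$ and over a neighbourhood of $Z$. Pulling back along it gives the required long family.

The rest is the usual comparison with the nerve. Let $\mathcal L_p$ be the sheaf of long families with smooth functions $a_0<\dots<a_p\colon X\to\R$ of fibrewise regular values. Any finite set of germs of such functions has an upper bound, by Sard's theorem. So $\|\mathcal L_\bullet\|\simeq|\D^k|$ by (S3). Making the family cylindrical near each $a_i$ and discarding the part outside $[a_0,a_p]$ identifies $|\mathcal L_\bullet|$ levelwise with the nerve of $\Cob$, as in \cite[\S\S2.3, 4]{GMTW} and \cite[\S3]{GRW10}. These operations only stretch out collars of regular levels, so they respect the index and connectivity conditions.
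\end{proof}

\subsection{The Pontryagin-Thom construction}
We treat all the maps that we need at once, so that their compatibility is automatic.

\begin{Construction}\label{con:PT}
Let $r\in\{1,2\}$, and let $\Lambda$ be a closed subset of an open set $O\subset\R^r\times G$. Let $T(\Lambda)$ be the cofibre of the map of Thom spectra $(O\setminus\Lambda)^{-U}\to O^{-U}$. By excision it does not depend on $O$. A closed subset $\Lambda'\subset\Lambda$ gives a cofibre sequence
\begin{equation}\label{eq:cofibre}
T(\Lambda\setminus\Lambda')\longrightarrow T(\Lambda)\longrightarrow T(\Lambda').
\end{equation}

A family without boundary, embedded in $X\times\R^\infty$, has a jet map
\[
E\longrightarrow\R\times G,\qquad z\longmapsto\bigl(f(z);\ T_zE_x,\ \hat\ell,\ df_x,\ \nabla df_x\bigr).
\]
If a second function $s$ is given, we include it and take $r=2$. The jet map is covered by a bundle map from the fibrewise normal bundle to $U^\perp$. Suppose that it lands in $O$, and that the preimage $K$ of $\Lambda$ is proper over $X$. Choose a fibrewise tubular neighbourhood, and a function $E\to[0,1]$ that equals $1$ near $K$ and has support proper over $X$. Collapsing onto the tubular neighbourhood, with this function as cone coordinate, gives a map $X\to\Omega^\infty T(\Lambda)$.

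The choices are contractible and can be made inside any neighbourhood of $K$, so we suppress them. Choices for $\Lambda$ also serve for $\Lambda'$. Hence the construction commutes with the maps in \eqref{eq:cofibre}.
\end{Construction}

Since $T(0\times G^k)\simeq\Sigma\hW^k_\theta$, we obtain a map $|\D^k|\to\Omega^{\infty-1}\hW^k_\theta$. If a $\theta$-null-bordism $L$ of $P$ is given, we obtain a map out of $|\D^k_P|$ by first gluing on $\R\times L$. By Proposition \ref{prop:cat}, Theorem B is the case $P=L=\emptyset$ of the next statement. The version with boundary is also stated in \cite[\S2.3]{P}.

\begin{theorem}\label{thm:main}
If $B$ satisfies $F(k)$, then for every $P$ and $L$ the Pontryagin-Thom map $|\D^k_P|\to\Omega^{\infty-1}\hW^k_\theta$ is a weak equivalence.
\end{theorem}

Here is the result that we quote from \cite[\S\S3, 5]{GMTW}; see also \cite[Theorem 3.12]{GRW10}. For $m=0$ it is the Barratt--Priddy--Quillen--Segal theorem.

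\begin{theorem}[Galatius--Madsen--Tillmann--Weiss]\label{thm:GMTW}
Let $\vartheta\colon Y\to BO(m)$ be a tangential structure, $m\ge0$. Let $\mathcal M_\vartheta(X)$ consist of the submersions $N\to X$ with $m$-dimensional fibres, a fibrewise $\vartheta$-structure, and a smooth function $t$ such that $N\to X\times\R$ is proper. Then the Pontryagin-Thom map $|\mathcal M_\vartheta|\to\Omega^{\infty-1}\MT\vartheta$ is a weak equivalence.
\end{theorem}

By the first part of the proof of Proposition \ref{prop:cat}, we may replace the elements of $\mathcal M_\vartheta$ by their germs along $t^{-1}(0)$.

\subsection{The localization sequences}
Let $G_\reg\subset G$ be the subset where $l\neq0$, and let $G_\loc$ be its complement. For a set $J$ of indices, let $G_J\subset G_\loc$ be the subset where $\operatorname{index}(\sigma)\in J$.

\begin{defn}
We define three sheaves of germs of families without boundary. In each case the set along which the germ is taken must be proper over $X$.
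\begin{enumerate}
\item[(i)] $\D^J_\loc$ consists of germs along the set of critical points in $f^{-1}(0)$, all of which are required to have index in $J$. We omit $J$ if all indices are allowed.
\item[(ii)] $\E$ consists of germs along $M=\{f=0,\ s\le0\}$, where $s\colon E\to\R$ is a second smooth function and $f$ has no critical point on $\{f=s=0\}$.
\item[(iii)] $\E_\partial$ consists of germs along $\{f=s=0\}$, where again $f$ has no critical point on this set.
\end{enumerate}
We regard $\D^{-1}$ as a subsheaf of $\E$ by taking $s=-1$.
\end{defn}

For $\E$ and $\E_\partial$ the relevant subsets of $\R^2\times G$ are
\[
\Lambda_\E=\bigl(0\times(-\infty,0]\times G\bigr)\setminus\bigl(0\times0\times G_\loc\bigr),
\qquad \Lambda_\partial=0\times0\times G_\reg .
\]

\begin{proposition}\label{prop:local}
The following Pontryagin-Thom maps are weak equivalences:
\[
|\D^J_\loc|\to\Omega^\infty T(0\times G_J),\qquad
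|\E_\partial|\to\Omega^\infty T(\Lambda_\partial),\qquad
|\E|\to\Omega^\infty T(\Lambda_\E).
\]
\end{proposition}

\begin{proof}
\emph{The first map.} The critical points of a family form a submanifold $\Gamma$, and $\Gamma\to X$ is a local diffeomorphism. On $\Gamma$ we have the function $t=f|_\Gamma$, the vertical tangent bundle $V$ and the Hessian $\sigma$. The pair $(V,\sigma)$ is classified by a map to $G_J$. A fibrewise tubular neighbourhood, which is a contractible choice, identifies the germ of $E$ with that of $V$. Consider the functions
\[
(z,v)\longmapsto t(z)+\tau^{-2}\bigl(f(z,\tau v)-t(z)\bigr),
\]
together with the $\theta$-structures $(z,v)\mapsto\hat\ell(z,\tau v)$. As $\tau$ goes from $1$ to $0$, they deform the germ to the quadratic model $t(z)+\frac12\sigma(v,v)$. Thus $\D^J_\loc\simeq\mathcal M_\vartheta$ for $\vartheta\colon G_J\to BO(0)$.

The normal bundle of $G_J$ in $G$ is $U^*$, which $\sigma$ identifies with $U$. Hence $T(0\times G_J)\simeq\Sigma\MT\vartheta$. In the quadratic model $l=\sigma(v,-)$, so this identification takes our map to the Pontryagin-Thom map of $(\Gamma,t)$. Theorem \ref{thm:GMTW} applies.

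\emph{The second map.} Here $N=f^{-1}(0)$ is a family of $d$-manifolds with a function $s$. Choosing a tubular neighbourhood with normal coordinate $f$ and rescaling it deforms the germ to that of $\R\times N$. Thus $\E_\partial\simeq\mathcal M_{\theta_d}$, where $\theta_d$ is the homotopy pullback of $\theta$ to $BO(d)$. Passing to $\ker l$ identifies $G_\reg$ with the domain of $\theta_d$ up to homotopy, and $U\cong\epsilon^1\oplus\ker l$. So $T(\Lambda_\partial)\simeq\Sigma\MT\theta_d$, and our map becomes the Pontryagin-Thom map of $(N,s)$. Theorem \ref{thm:GMTW} applies again.

\emph{The third map.} Let $\Lambda'=0\times(-\infty,0)\times G_\loc$, a closed subset of $\Lambda_\E$. Its complement is $0\times(-\infty,0]\times G_\reg$. The complement of a closed ray in $\R^2$ is contractible, so $T(\Lambda_\E\setminus\Lambda')\simeq*$. Therefore $T(\Lambda_\E)\simeq T(\Lambda')\simeq T(0\times G_\loc)$. By the first case, it suffices to verify (S1) for the map $\E\to\D_\loc$ that takes the germ along the critical points in $M$.

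Let $\eta\in\D_\loc(X)$ be a germ along $K$, with a lift $(E,f,s)$ over a neighbourhood of $Z$. Glue $E$, over a smaller neighbourhood $O$, to a small representative of $\eta$. On the result choose a function $s'$ that is $-1$ on $K$ and $+1$ outside a closed neighbourhood of $K$. Take this neighbourhood to be proper over $X$ and to contain no other critical point of level zero. Let $\mu\colon X\to[0,1]$ be supported in $O$ and equal to $1$ near $Z$, and put $s''=\mu s+(1-\mu)s'$. Wherever $s''\le0$, either $s'\le0$, or $s\le 0$ and $\mu>0$. So $\{f=0,\ s''\le0\}$ is proper over $X$, and its critical points are those of $K$, where $s''<0$. This is the required lift.
\end{proof}

We can now state the three steps. Call a $d$-dimensional $\theta$-cobordism $A\colon P\rightsquigarrow Q$ \emph{admissible} if it is built on $P$ from handles of index at least $k$. By \eqref{eq:cells}, gluing on $\R\times A$ then defines a map $A_*\colon\D^k_P\to\D^k_Q$.

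\begin{theorem}[Surgery]\label{thm:surgery}
If $k\ge0$ and $B$ satisfies $F(k)$, then the inclusion $\D^{k-1,c}_P\to\D^{k-1}_P$ is an equivalence.
\end{theorem}

\begin{theorem}[Localization]\label{thm:loc}
Taking germs gives homotopy fibre sequences, over the empty germ,
\begin{align}
|\D^k_P|&\longrightarrow|\D^{k-1,c}_P|\longrightarrow|\D_\loc^{\{k,d-k+1\}}| \qquad(k\ge0),\tag{I}\\
|\D^{-1}|&\longrightarrow|\E|\longrightarrow|\E_\partial|.\tag{II}
\end{align}
\end{theorem}

\begin{theorem}[Stability]\label{thm:stab}
For every admissible $A\colon P\rightsquigarrow Q$, the map $A_*\colon\D^k_P\to\D^k_Q$ is an equivalence.
\end{theorem}

\subsection{Theorem B from the three steps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $k$. For $k=-1$, Construction \ref{con:PT} gives a map of fibre sequences
\[
\begin{CD}
|\D^{-1}| @>>> |\E| @>>> |\E_\partial|\\
@VVV @VVV @VVV\\
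\Omega^\infty T(\Lambda_\E\setminus\Lambda_\partial) @>>> \Omega^\infty T(\Lambda_\E) @>>> \Omega^\infty T(\Lambda_\partial).
\end{CD}
\]
The middle and right maps are weak equivalences by Proposition \ref{prop:local}, so the left map is one too. Since $\Lambda_\E\setminus\Lambda_\partial=0\times(-\infty,0)\times G$, its target is $\Omega^{\infty-1}\hW^{-1}_\theta$. This proves Theorem A. For $k=-1$ every cobordism is admissible, so the case with boundary follows by applying Theorem \ref{thm:stab} to $L$.

Let $k\ge0$ and $J=\{k,d-k+1\}$. Then $G^{k-1}\setminus G_J=G^k$, and we have a map of fibre sequences
\[
\begin{CD}
|\D^k_P| @>>> |\D^{k-1,c}_P| @>>> |\D^J_\loc|\\
@VVV @VVV @VVV\\
\Omega^{\infty-1}\hW^k_\theta @>>> \Omega^{\infty-1}\hW^{k-1}_\theta @>>> \Omega^\infty T(0\times G_J).
\end{CD}
\]
The middle map is a weak equivalence by Theorem \ref{thm:surgery} and the inductive hypothesis. The right map is one by Proposition \ref{prop:local}. Hence so is the left map.
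\end{proof}

\section{Parametrized Surgery}\label{sec:surgery}

In this section we prove Theorem \ref{thm:surgery}. Let $N$ be the trace of the surgery from $S^{k-1}\times D^{d-k+1}$ to $D^k\times S^{d-k}$, extended by infinite cylinders at both ends. Fix a proper function $g\colon N\to\R$ with a single critical point, of index $k$ and value $\frac12$. Fix also product structures, compatible with $g$, along the side $\R\times S^{k-1}\times S^{d-k}$ and on $\{g<\frac14\}$.

\begin{defn}
A \emph{surgery datum} for $\xi\in\D^{k-1}_P(X)$ consists of the following.
\begin{enumerate}
\item[(i)] A locally constant label in $\mathbb N$, and finitely many disjoint \emph{tubes}. A tube is a germ along $X\times0\times S^{k-1}\times D^{d-k+1}$ of an open embedding $X\times\R\times S^{k-1}\times\R^{d-k+1}\to E\setminus\partial E$ over $X\times\R$.
\item[(ii)] A $\theta$-structure on the family $\xi(\rho)$, with parameter $\rho\in\R$, that is obtained from $\xi$ by replacing each tube with $(N,g-\rho)$. It must agree with that of $\xi$ at $\rho=0$ and near the closure of the complement of the tubes.
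\end{enumerate}
We require that $\xi(1)$ lie in $\D^{k-1,c}_P$. Two data are \emph{disjoint} if their labels differ and their tubes are disjoint. Let $\mathcal S_p$ be the sheaf of elements of $\D^{k-1}_P$ with $p+1$ pairwise disjoint surgery data, and let $\mathcal S^c_p$ be the part lying over $\D^{k-1,c}_P$.
\end{defn}

\begin{lemma}\label{lem:data}
The maps $\|\mathcal S_\bullet\|\to|\D^{k-1}_P|$ and $\|\mathcal S^c_\bullet\|\to|\D^{k-1,c}_P|$ are weak equivalences.
\end{lemma}

\begin{proof}
We apply (S3) and Lemma \ref{lem:flag} to a germ $\xi$ at $x$. The map $(\pi,f)$ is a submersion along $M_x^\circ$, so tubes in $M_x^\circ$ extend to nearby parameters and levels. The $\theta$-structure in (ii) extends by the homotopy extension property. Disjointness is an open condition, and by Lemma \ref{lem:open} so is the condition on $\xi(1)$. It is therefore enough to work in $M_x^\circ$.

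This manifold has the homotopy type of a finite complex and is $(k-1)$-connected over $B$. By $F(k)$, attaching finitely many $k$-cells makes it $k$-connected over $B$. Since $2(k-1)<d$, the attaching maps can be taken to be disjoint embeddings. Since $\pi_{k-1}(O(d+1)/O(d-k+1))=0$, the spheres have normal framings for which the $\theta$-structure extends over the handles, with the given maps to $B$ on the cores. The trace is then $k$-connected over $B$. It is obtained from the surgered manifold by attaching cells of dimension $d-k+1>k$, so the surgered manifold is $k$-connected over $B$ as well. Thus a datum exists. For $k=0$ it adds a sphere for each component of $B$.

Given data $v_1,\dots,v_m$, push the core spheres of each $v_a$ just outside their tubes. If the push is small, they still avoid all data that are disjoint from $v_a$. Perturb all the new spheres to be pairwise disjoint, thicken them slightly, and give each new collection a new label. Each collection is isotopic to the old one as a framed link, so it inherits a $\theta$-structure that makes it a surgery datum $v'_a$. These data satisfy the hypothesis of Lemma \ref{lem:flag}.
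\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
Disjoint data can be used independently, so an element of $\mathcal S_p$ gives a family $\xi(\rho_0,\dots,\rho_p)$. On the regular part of the zero level, a datum does nothing for $\rho_i<\frac12$. It deletes the core spheres for $\rho_i=\frac12$, and performs the surgery for $\rho_i>\frac12$. Deleting the spheres removes cells of dimension greater than $k$, and completing the surgery adds cells of dimension at least $k$. By \eqref{eq:cells}, both operations preserve $(k-1)$-connectivity and $k$-connectivity over $B$. So $\xi(\rho_0,\dots,\rho_p)$ always lies in $\D^{k-1}_P$. It lies in $\D^{k-1,c}_P$ if $\xi$ does, or if some $\rho_i\ge1$.

For $w\in\Delta^p_e$ put
\[
\rho_i(w)=w_i^2\,\frac{\sum_j w_j^2}{\sum_j w_j^4}.
\]
These smooth functions are compatible with the face inclusions, $\rho_i$ vanishes where $w_i=0$, and $\max_i\rho_i\ge1$. Hence the families $\xi(\tau\rho_0(w),\dots,\tau\rho_p(w))$ define a homotopy
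\[
H_\tau\colon\|\mathcal S_\bullet\|\longrightarrow|\D^{k-1}_P|,\qquad 0\le\tau\le1.
\]
It starts at the augmentation, keeps $\|\mathcal S^c_\bullet\|$ inside $|\D^{k-1,c}_P|$, and ends in $|\D^{k-1,c}_P|$. Consider the maps
\[
\|\mathcal S^c_\bullet\|\longrightarrow\|\mathcal S_\bullet\|\xrightarrow{\ H_1\ }|\D^{k-1,c}_P|\longrightarrow|\D^{k-1}_P|.
\]
Each composite of two consecutive maps is homotopic to an augmentation, and so is a weak equivalence by Lemma \ref{lem:data}. It follows that all three maps are weak equivalences.
\end{proof}

\section{Cutting and the Localization Sequences}\label{sec:cut}

In this section we deduce Theorem \ref{thm:loc} from Theorem \ref{thm:stab}, treating both sequences together. Write $\F\to\G$ for the second map in (I) or (II). It takes the germ along a closed subset $K\subset M$, which we call the \emph{core}. In case (I), $K$ is the set of critical points with index in $J=\{k,d-k+1\}$. In case (II), $K=\{f=s=0\}$, and we set $k=-1$ and $P=\emptyset$.

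\subsection{Pieces}

\begin{defn}
A \emph{piece} over $X$ is a germ of a family along a subset $C\subset M$ that is proper over $X$. Here $M=f^{-1}(0)$ in case (I) and $M=\{f=0,\ s\le0\}$ in case (II), but $M$ itself need not be proper. We impose two conditions.
\begin{enumerate}
\item[(i)] Near each point of the frontier $\partial C$ of $C$ in $M$ there are fibre coordinates $(f,u,\dots)$ in which $C=\{f=0,\ u\le0\}$.
\item[(ii)] In case (I), all critical points on $C$ have index in $J$. In case (II), there are no critical points on $C$, and $s<0$ on $\partial C$.
\end{enumerate}
The core of a piece is defined as above, and the germ along the core is an element of $\G(X)$. We write $C<C'$ if $C$ lies in the interior of $C'$, the two have the same core, and each $\overline{C'_x\setminus C_x}$ is an admissible cobordism from $\partial C'_x$ to $\partial C_x$. This relation is transitive.
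\end{defn}

A germ of $\G$ at $x$ has arbitrarily small \emph{standard pieces}, each defined over a neighbourhood of $x$. In case (I) these are the unions of Morse pieces around the points of $K_x$. In case (II) they are the parts of $\{f=0,\ a\le s\le0\}$ near $K$, where $a<0$ is a regular value of $s$ on $M_x$ close to $0$.

Call a piece $C'$ \emph{good} if, for every $x$, the cobordism $\overline{C'_x\setminus C_x}$ is admissible for all sufficiently small standard pieces $C$ at $x$. Standard pieces are good. In case (II) this is automatic. In case (I) it follows from Construction \ref{con:morse}, because for $i\in J$ the manifolds \eqref{eq:fill} have handles of index at least $k$.

\begin{defn}
Let $\G_p$ be the sheaf of chains $C_0<\dots<C_p$ of good pieces. Let $\F_p$ be the sheaf of elements of $\F$ together with such a chain in $M\setminus\partial E$, subject to two conditions: the chain has core $K$, and the regular part of each $\overline{M_x\setminus C_{p,x}}$ is $k$-connected over $B$.
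\end{defn}

By \eqref{eq:cells}, the last condition is inherited by $C_{p-1}$. So we have a map $\F_\bullet\to\G_\bullet$ of semi-simplicial sheaves, augmented over $\F\to\G$.

\subsection{Proof of Theorem \ref{thm:loc}}

\begin{lemma}\label{lem:cuts}
The maps $\|\F_\bullet\|\to|\F|$ and $\|\G_\bullet\|\to|\G|$ are weak equivalences.
\end{lemma}

\begin{proof}
We use (S3). Fix a germ at $x$ and a finite subcomplex of the realization of its lifts. The subcomplex involves finitely many good pieces and, for $\G$, finitely many inclusions and isomorphisms between them. All of these respect the identification of the germs along the core. So a sufficiently small standard piece $C$ at $x$ embeds compatibly in all the pieces $C'$ involved. Each $\overline{C'\setminus C}$ is a fibre bundle near $x$, and $C'$ is good, so $C<C'$ near $x$.

For $\F$ we must also check the connectivity of the complement of $C$. This is only needed in case (I). There the regular part of $\overline{M_x\setminus C_x}$ is homotopy equivalent to $M_x^\circ$, so it is $k$-connected over $B$. By Lemma \ref{lem:open} the same holds near $x$.

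Thus lifts exist, and placing $C$ in front of every chain extends the inclusion of the subcomplex over its cone.
\end{proof}

\begin{lemma}\label{lem:fibres}
Every face map induces weak equivalences between the homotopy fibres of the maps $|\F_p|\to|\G_p|$.
\end{lemma}

\begin{proof}
Concordances lift along $\F_p\to\G_p$. Indeed, by Ehresmann's theorem the germ of the underlying family along $\partial C_p$ can be trivialized in the direction of the concordance. We can therefore glue on the constant complement, and extend the $\theta$-structure over it by the homotopy extension property. In case (II) we also extend $s$ by negative values, using a partition of unity. By (S2), the homotopy fibres are the realizations of the actual fibres.

Every point of $|\G_p|$ can be joined to a chain over a point that is in product form. By this we mean that the germ along each $\partial C_i$ is that of $\R^2\times\partial C_i$, and the germ along $A_i=\overline{C_i\setminus C_{i-1}}$ is that of $\R\times A_i$, with their product $\theta$-structures. To arrange this, choose product coordinates and deform the $\theta$-structure.

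Cutting out $C_p$ identifies the fibre over such a chain with $\D^k_{P\sqcup\partial C_p}$. Here we use that $C_p$ is good: by \eqref{eq:cells}, gluing it to any element of $\D^k_{P\sqcup\partial C_p}$ gives an element of $\F$. In case (II) the fibre also records an extension of $s$ by negative values, and forgetting this is an equivalence by (S1).

The faces $d_i$ with $i<p$ act as the identity on these fibres. The face $d_p$ acts by gluing on the admissible cobordism $(I\times P)\sqcup A_p$, which is an equivalence by Theorem \ref{thm:stab}.
\end{proof}

By (S4) and the two lemmas, the homotopy fibre of $|\F|\to|\G|$ over the empty germ is the realization of the fibre of $\F_0\to\G_0$ over the empty piece. This fibre is $\D^k_P$, up to the contractible choice of $s$ in case (II). Theorem \ref{thm:loc} follows. \qed

\section{Handle Attachments and Stability}\label{sec:stab}

It remains to prove Theorem \ref{thm:stab}. Call an admissible cobordism $A$ \emph{invertible} if $A_*$ is an equivalence. The homotopy class of $A_*$ is unchanged by diffeomorphisms of $A$ and homotopies of its $\theta$-structure, both relative to the boundary. We also have $(A'\circ A)_*\simeq A'_*A_*$. A cylinder with any $\theta$-structure is invertible, since it is a path of structures and can be followed by the reverse path. So it suffices to treat \emph{elementary} cobordisms, those with a single handle.

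\subsection{Doubling}

\begin{lemma}\label{lem:double}
Let $k+1\le i\le d-k$ and $i\le d$.
\begin{enumerate}
\item[(a)] For every elementary $A$ of index $i$ there is an elementary $\bar A$ of index $d-i$ such that $\bar A\circ A$ is invertible.
\item[(b)] For every elementary $\bar A$ of index $d-i$ there is an elementary $A$ of index $i$ such that $\bar A\circ A$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
As manifolds, let $A\colon P\rightsquigarrow Q$ and $\bar A\colon Q\rightsquigarrow P$ be reverses of each other. Both are admissible. Suppose that the handle of $A$ is attached along $S^{i-1}\times D^{d-i}\subset P$. Let $N$ be the trace of the surgery on $P\times I$ along $S^{i-1}\times D^{d-i}\times[\frac13,\frac23]$. It is a cobordism, trivial along its sides, from $P\times I$ to $A\cup_Q\bar A$. Up to corners it is $A\times I$. It carries a Morse function $g$ whose only critical point has index $i$.

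Both inclusions $A\subset N$ and $\bar A\subset N$ are homotopy equivalences. So the given $\theta$-structure, on either one, extends over $N$. After a homotopy the extension is a product along the sides and near the two ends, and collared along $Q$. This defines the $\theta$-structure on the other of $A$ and $\bar A$.

Extend $N$ by infinite cylinders, and glue the family $(N,g-\rho)$, $\rho\in\R$, to the elements of $\D^k_P$. The new critical point has an allowed index, so connectivity is preserved by Lemma \ref{lem:open}. We obtain a homotopy between $(\bar A\circ A)_*$ and the map given by the cylinder $P\times I$ with some $\theta$-structure. The latter is an equivalence.
\end{proof}

If $k<i<d-k$, then both parts apply to an elementary cobordism of index $i$. Its gluing map has a left and a right homotopy inverse, so it is invertible. For $k=-1$ this covers all indices and proves the theorem.

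Now let $k\ge0$. It suffices to prove the following proposition. Indeed, index $k$ then follows from Lemma \ref{lem:double}(b) with $i=d-k$.

\begin{proposition}\label{prop:high}
For $0\le j\le k$, every elementary cobordism $A\colon P\rightsquigarrow Q$ of index $d-j$ is invertible.
\end{proposition}

\subsection{Parallel handles}
We prove the proposition by downward induction on $j$. Seen from $Q$, the cobordism $A$ has one $j$-handle. We realize it as a subset $D^j\times D^{d-j}\subset A$ that meets $\partial A$ in $S^{j-1}\times D^{d-j}\subset Q$, so that $A$ is a regular neighbourhood of its union with $Q$.

Let $\bt$ be a non-empty tuple of disjoint closed round balls in the interior of $D^{d-j}$. Define $A_\bt\colon P_\bt\rightsquigarrow Q$ to be a small regular neighbourhood in $A$ of
\[
Q\cup\bigcup_{D\in\bt}D^j\times D,
\]
with the $\theta$-structure restricted from $A$. If $\bt$ is a single ball, then $A$ and $A_\bt$ differ by a cylinder. If $\bt'$ is obtained from $\bt$ by adding a ball $D'$, then $A_{\bt'}=A_\bt\circ H$, where $H\colon P_{\bt'}\rightsquigarrow P_\bt$ is elementary of index $d-j$.

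\begin{lemma}\label{lem:parallel}
Assume that $j=k$, or that Proposition \ref{prop:high} holds for $j+1$. Then $H$ is invertible.
\end{lemma}

\begin{proof}
Let $\alpha$ be a shortest segment from $D'$ to the union of the balls of $\bt$. Its interior misses all the balls. Seen from $Q$, the disc $D^j\times\alpha\subset A$ is the core of a $(j+1)$-handle attached to $A_{\bt'}$. Its attaching sphere meets the belt sphere of the handle $D^j\times D'$ transversally in one point, so the two handles cancel \cite[Theorem 5.4]{Milnor}. Thus we have found inside $A$ an elementary $\theta$-cobordism $R$, of index $d-j-1$, such that $H\circ R$ is a cylinder. It is admissible because $d-j-1\ge d-k-1\ge k$.

If $j<k$, then $R$ is invertible by assumption, and hence so is $H$. If $j=k$, then $H_*$ has a right homotopy inverse by the above, and a left homotopy inverse by Lemma \ref{lem:double}(a).
\end{proof}

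\subsection{The resolution by cocores}

\begin{defn}
A \emph{cocore} for an element of $\D^k_Q(X)$ is a triple $(D,\phi,\lambda)$ as follows.
\begin{enumerate}
\item[(i)] $D$ is a closed round ball in the interior of $D^{d-j}$, locally constant on $X$.
\item[(ii)] $\phi$ is a germ along $X\times0\times D^j\times D$ of an open embedding $X\times\R\times A\to E$ over $X\times\R$ that respects the collars of $Q$.
\item[(iii)] $\lambda$ is a homotopy, fixed near $Q$, from $\phi^*\hat\ell$ to the $\theta$-structure of $A$.
\end{enumerate}
Two cocores are \emph{disjoint} if their balls are disjoint and so are the images of the sets $X\times0\times D^j\times D$. Let $\mathcal R_p$ be the sheaf of elements of $\D^k_Q$ with $p+1$ pairwise disjoint cocores.
\end{defn}

\begin{lemma}\label{lem:cocores}
The map $\|\mathcal R_\bullet\|\to|\D^k_Q|$ is a weak equivalence.
\end{lemma}

\begin{proof}
We apply (S3) and Lemma \ref{lem:flag} to a germ at $x$. As in Lemma \ref{lem:data}, it is enough to work in $M_x^\circ$.

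The $\theta$-structure of $A$ gives a map $D^j\times0\to B$ that extends the map on $S^{j-1}\times0\subset Q$. Since $M_x^\circ$ is $k$-connected over $B$ and $j\le k$, this map lifts to $M^\circ_x$ up to homotopy relative to the boundary. Since $2j<d$, we may take the lift to be an embedding, with normal bundle $\nu$ say. The homotopy gives an isomorphism
\[
\epsilon^1\oplus TD^j\oplus\epsilon^{d-j}\ \cong\ \epsilon^1\oplus TD^j\oplus\nu .
\]
Over $S^{j-1}$ it is the sum of the identity of $\epsilon^1\oplus TD^j$ and the given framing of $\nu$. The obstruction to deforming it to this form over $D^j$, relative to the boundary, lies in $\pi_j(O(d+1)/O(d-j))$. This group vanishes because $j<d-j$. The resulting framing of $\nu$ gives a cocore whose ball is a small one around $0$.

Now let $(D_a,\phi_a,\lambda_a)$, $1\le a\le m$, be cocores. Each extends over a slightly larger ball $D_a^+$ while staying disjoint from the cocores that it was disjoint from. Choose distinct points $y_a\in\operatorname{int}D_a^+\setminus D_a$. Since $2j<d$, a small isotopy fixed near $Q$ makes the discs $\phi_a(D^j\times y_a)$ pairwise disjoint. Thin neighbourhoods of these discs, with the homotopies inherited from the $\lambda_a$, are the cocores required by Lemma \ref{lem:flag}.
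\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Let $V_\bullet$ be the semi-simplicial set of tuples of disjoint balls in the interior of $D^{d-j}$. It is contractible by Lemma \ref{lem:flag}. Remembering only the balls gives a map $|\mathcal R_\bullet|\to V_\bullet$.

The fibre over $\bt$ is equivalent to $|\D^k_{P_\bt}|$. Indeed, by the homotopy extension property we may assume that the homotopies $\lambda$ are constant. We then cut out a regular neighbourhood of $Q$ and the cocores, which is a copy of $A_\bt$. Its handles have index $d-j>k$, so by \eqref{eq:cells} the complement is $k$-connected over $B$ if and only if the whole is.

Under these equivalences the face maps become the maps $H_*$ of Lemma \ref{lem:parallel}, which are equivalences. By (S4) and the contractibility of $V_\bullet$, the map $|\D^k_{P_\bt}|\to\|\mathcal R_\bullet\|$ is a weak equivalence when $\bt$ is a single ball. Its composite with the weak equivalence of Lemma \ref{lem:cocores} is $(A_\bt)_*$. So $A_\bt$ is invertible, and therefore so is $A$.
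\end{proof}

This completes the proof of Theorem \ref{thm:stab}, and with it the proofs of Theorems A and B.

\begin{thebibliography}{99}

\bibitem{Ayala} D.~Ayala, \emph{Geometric cobordism categories}, arXiv:0811.2280.

\bibitem{BBP} D.~Berwick-Evans, P.~Boavida de Brito and D.~Pavlov, \emph{Classifying spaces of infinity-sheaves}, Algebr. Geom. Topol. \textbf{24} (2024), 4891--4937.

\bibitem{Dotto} E.~Dotto, \emph{A relative h-principle via cobordism-like categories}, arXiv:1012.4635.

\bibitem{DHI} D.~Dugger, S.~Hollander and D.~Isaksen, \emph{Hypercovers and simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 9--51.

\bibitem{DI} D.~Dugger and D.~Isaksen, \emph{Topological hypercovers and $\mathbb A^1$-realizations}, Math. Z. \textbf{246} (2004), 667--689.

\bibitem{ERW} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. \textbf{19} (2019), 2099--2150.

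\bibitem{ERWpsc} J.~Ebert and O.~Randal-Williams, \emph{Infinite loop spaces and positive scalar curvature in the presence of a fundamental group}, Geom. Topol. \textbf{23} (2019), 1549--1610.

\bibitem{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

\bibitem{GRW10} S.~Galatius and O.~Randal-Williams, \emph{Monoids of moduli spaces of manifolds}, Geom. Topol. \textbf{14} (2010), 1243--1302.

\bibitem{GRW14} S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of high-dimensional manifolds}, Acta Math. \textbf{212} (2014), 257--377.

\bibitem{GRW17} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. \textbf{186} (2017), 127--204.

\bibitem{Kupers} A.~Kupers, \emph{Three applications of delooping to h-principles}, arXiv:1701.06788.

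\bibitem{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. \textbf{165} (2007), 843--941.

\bibitem{Milnor} J.~Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

\bibitem{P} N.~Perlmutter, \emph{Cobordism categories and parametrized Morse theory}, arXiv:1703.01047.

\bibitem{Sadykov} R.~Sadykov, \emph{The weak b-principle: Mumford conjecture}, arXiv:2101.02748.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965), 56--69.

\end{thebibliography}

\end{document}
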